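\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}

\title{The Marcu--Fredenhagen order parameter across the Higgs transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

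\begin{document}

\begin{abstract}
The Marcu--Fredenhagen ratio of Wilson line expectations is the standard order parameter
of lattice Higgs models. For the $\Z_2$ model at weak gauge coupling, it has so far been
understood only when the hopping parameter $\kappa$ is very small or very large. We
determine its behavior for every $\kappa$ other than the critical point $\kappa_c$ of the
Ising model, in every dimension $m\geq 3$. When the inverse gauge coupling $\beta$ is large
enough, depending on $|\kappa-\kappa_c|$, the order parameter is zero if $\kappa<\kappa_c$,
and it exists and is strictly positive if $\kappa>\kappa_c$. As $\beta\to\infty$, it
converges uniformly in $\kappa$ to the fourth power of the spontaneous magnetization. The
main step is a decoupling estimate for Wilson lines of arbitrary length at fixed $\beta$.
This estimate also confirms, for all $\kappa>\kappa_c$, predictions of Bricmont and
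Fr\"ohlich and of Gliozzi.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The $\Z_2$ lattice Higgs model, which goes back to Wegner~\cite{weg}, couples a gauge field
on the edges of a lattice to a matter field on its vertices. It has two parameters, the
inverse gauge coupling $\beta$ and the hopping parameter $\kappa$. According to Fradkin and
Shenker~\cite{fs}, there is a \emph{free phase} at large $\beta$ and small $\kappa$, and the
rest of the phase diagram is a single \emph{Higgs--confinement phase}. At large $\beta$ the
two should be separated by a line, the \emph{Higgs transition}, which ends at the critical
point of the Ising model when $\beta=\infty$.

Wilson loops have a perimeter law on both sides of this line. Fredenhagen and
Marcu~\cite{fm83,fm86} therefore proposed to cut a large loop into two open Wilson lines,
and to divide the product of their expectations by the expectation of the loop. The limit
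of this ratio is conjectured to vanish precisely in the free phase.

In~\cite{f21}, Forsstr\"om computed the leading order term of Wilson line expectations for
large $\beta$ and $\kappa$, and found that the ratio is close to the square of an Ising
correlation function. The error terms there are additive. As is pointed out
in~\cite[Section~1.6]{f21}, they give no information about the order parameter, for which
the lines must become infinitely long at fixed $\beta$. The results that do reach this
limit~\cite{fm83,f24,efs} require, at large $\beta$, that $\kappa$ is very small or very
large. They thus stay far from the Higgs transition.

In this paper we treat every non-critical value of $\kappa$. In particular, we show that as
$\beta\to\infty$, the Marcu--Fredenhagen parameter changes from zero to a positive value at
the predicted location.

\subsection{Preliminary notation}
We work on $\Z^m$ with $m\geq3$, and write $\Lambda_n\coloneqq[-n,n]^m\cap\Z^m$. Distances
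and diameters are taken in the supremum norm, and the distance between two sets of edges or
plaquettes is the distance between their vertex sets. Since the structure group is
$\Z_2=\{0,1\}$, we do not need orientations. A \emph{chain} $\gamma$ is a finite set of
edges, $|\gamma|$ is its cardinality, and chains are added modulo two. The set
$\partial\gamma$ of \emph{endpoints} of $\gamma$ consists of the vertices of odd degree.
The four sides of a plaquette $p$ form the chain $\partial p$.

A $0$-, $1$- or $2$-form is a $\Z_2$-valued function on vertices, edges or plaquettes. We
evaluate forms on finite sets by summation. For a $0$-form $\psi$ and a $1$-form $\sigma$,
we put $d\psi(e)\coloneqq\psi(\partial e)$ and $d\sigma(p)\coloneqq\sigma(\partial p)$.

\subsection{The lattice Higgs model}
For $\beta,\kappa\geq0$, the fixed length $\Z_2$ lattice Higgs model on $\Lambda_N$ gives a
$1$-form $\sigma$ and a $0$-form $\phi$ a probability proportional to
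\begin{equation}\label{eq: model}
 \exp\Bigl(\beta\sum_p(-1)^{d\sigma(p)}+\kappa\sum_e(-1)^{\sigma(e)+d\phi(e)}\Bigr),
\end{equation}
where the sums are over the plaquettes and edges of $\Lambda_N$. (In~\cite{f21} both
orientations of each cell are counted, so the parameters there are half of ours.) We allow
$\beta=\infty$, which imposes $d\sigma=0$. The model then reduces to the Ising model at
inverse temperature $\kappa$. We let $\kappa_c$ be the critical point of the Ising model on
$\Z^m$, and let $M(\kappa)$ be its spontaneous magnetization.

\subsection{Wilson lines and the Marcu--Fredenhagen ratio}
The \emph{Wilson line expectation} of a chain $\gamma$ is
\[
 W(\gamma)=W_{\beta,\kappa}(\gamma)\coloneqq
 \lim_{N\to\infty}\E_N\bigl[(-1)^{\sigma(\gamma)+\phi(\partial\gamma)}\bigr],
\]
where $\E_N$ is the expectation with respect to~\eqref{eq: model}. For integers $R,T\geq1$,
let $\gamma$ be the boundary of the rectangle $[-R,R]\times[0,T]\times\{0\}^{m-2}$. The
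vertices $x\coloneqq0$ and $y\coloneqq(0,T,0,\dots,0)$ divide $\gamma$ into two U-shaped
paths, $\gamma_1$ with non-positive and $\gamma_2$ with non-negative first coordinates. The
\emph{Marcu--Fredenhagen ratio} is
\[
 \rho_{\beta,\kappa}(R,T)\coloneqq\frac{W(\gamma_1)W(\gamma_2)}{W(\gamma)}.
\]

\subsection{Main results}

\begin{theorem}\label{theorem: main}
Let $m\geq3$, and let $R_n,T_n\to\infty$ be such that $T_n/R_n$ is bounded. For every
$\varepsilon>0$ there are $\beta_0,C,c\in(0,\infty)$, depending only on $m$ and
$\varepsilon$, such that the following hold for all $\beta\geq\beta_0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{item: free} If $0\leq\kappa\leq\kappa_c-\varepsilon$, then
 $\rho_{\beta,\kappa}(R_n,T_n)\leq Ce^{-cT_n}$.
\item\label{item: higgs} If $\kappa\geq\kappa_c+\varepsilon$, then the limit
 $\rho(\beta,\kappa)\coloneqq\lim_{n\to\infty}\rho_{\beta,\kappa}(R_n,T_n)$ exists, does
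 not depend on the two sequences, is strictly positive, and satisfies
 \[
  \bigl|\rho(\beta,\kappa)-M(\kappa)^4\bigr|\leq C\beta e^{-2\beta}.
 \]
\end{enumerate}
Moreover,
\begin{equation}\label{eq: uniform}
 \lim_{\beta\to\infty}\ \sup_{\kappa\geq0}\ \limsup_{n\to\infty}\,
 \bigl|\rho_{\beta,\kappa}(R_n,T_n)-M(\kappa)^4\bigr|=0.
\end{equation}
\end{theorem}

\begin{remark}
The supremum in~\eqref{eq: uniform} includes the critical region. Since $M$ is continuous
at $\kappa_c$, any jump of the order parameter at the Higgs transition must tend to zero as
$\beta\to\infty$.
\end{remark}

\begin{remark}
The constant $\beta_0$ depends on $\varepsilon$. For a fixed large $\beta$,
Theorem~\ref{theorem: main} confines the transition to an interval of values of $\kappa$
that shrinks to $\{\kappa_c\}$ as $\beta\to\infty$. We do not prove that there is only one
transition point in this interval. We also do not study the transition between the free
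phase and the confinement regime.
\end{remark}

Part~\ref{item: higgs} is the difficult one. It follows from our second result, which says
that the relative effect on $W(\gamma)$ of a change of $\gamma$ in one place hardly depends
on what $\gamma$ does far away. For chains $\gamma$, $\alpha$ and $\alpha'$, and
$\kappa>0$, define
\[
 \Delta(\alpha,\alpha'\mid\gamma)\coloneqq
 \log\frac{W(\gamma+\alpha+\alpha')\,W(\gamma)}{W(\gamma+\alpha)\,W(\gamma+\alpha')}.
\]

\begin{theorem}\label{theorem: decoupling}
Let $m\geq3$, $\varepsilon>0$ and $k\geq1$. There are $\beta_0,C,c\in(0,\infty)$, depending
only on $m$, $\varepsilon$ and $k$, such that the following holds for all
$\beta\in[\beta_0,\infty]$ and $\kappa\geq\kappa_c+\varepsilon$. If $\gamma$, $\alpha$ and
$\alpha'$ are chains with $|\partial\gamma\cup\partial\alpha\cup\partial\alpha'|\leq k$,
then
\begin{equation}\label{eq: decoupling}
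 \bigl|\Delta(\alpha,\alpha'\mid\gamma)\bigr|\leq C\sum_{e\in\alpha}e^{-c\dist(e,\alpha')}
\end{equation}
and
\begin{equation}\label{eq: comparison}
 \bigl|W_{\beta,\kappa}(\gamma)-W_{\infty,\kappa}(\gamma)\bigr|\leq C|\gamma|e^{-2\beta}.
\end{equation}
\end{theorem}

There is no restriction on the lengths or shapes of the chains in
Theorem~\ref{theorem: decoupling}, and the right-hand side of~\eqref{eq: decoupling} does
not depend on $\gamma$.

\subsection{Applications}
Two other predictions discussed in~\cite[Section~1.6]{f21} can now be verified at fixed
$\beta$. In both examples, we assume that $\kappa\geq\kappa_c+\varepsilon$ and that
$\beta<\infty$ is large enough, depending on $m$ and $\varepsilon$. The proofs are given in
Section~\ref{sec: proof}.

\begin{example}[Straight Wilson lines]\label{example: straight}
Let $w(n)$ be the Wilson line expectation of an axis-parallel segment with $n$ edges.
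Bricmont and Fr\"ohlich~\cite{bf} argued that in the Higgs phase, $w(n)$ decays
exponentially with no polynomial correction. Indeed, there are $A,\lambda>0$ such that
\begin{equation}\label{eq: straight}
 w(n)=Ae^{-\lambda n}\bigl(1+O(e^{-cn})\bigr),\qquad
 \bigl|A-M(\kappa)^2\bigr|\leq C\beta e^{-2\beta}.
\end{equation}
We will see that $\rho(\beta,\kappa)=A^2$.
\end{example}

\begin{example}[Almost closed Wilson lines]\label{example: almost closed}
Let $\gamma$ be a rectangular loop, and let $\alpha$ be a segment of $\ell$ edges in one of
its sides, at distance at least $D$ from the other three sides. Gliozzi~\cite{gli}
predicted that the ratio below depends asymptotically only on $\ell$. Indeed, there is
$g(\ell)>0$ such that
\begin{equation}\label{eq: almost closed}
 \frac{W(\gamma+\alpha)W(\alpha)}{W(\gamma)}=g(\ell)\exp\bigl(O(\ell e^{-cD})\bigr),
 \qquad \bigl|g(\ell)-G(\ell)^2\bigr|\leq C_\ell\,\beta e^{-2\beta},
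\end{equation}
where $G(\ell)$ is the correlation of the Ising spins at the endpoints of $\alpha$.
\end{example}

\subsection{Relation to other work}
The first rigorous results on the order parameter are due to Fredenhagen and
Marcu~\cite{fm83}. Forsstr\"om~\cite{f24} proved that it exists and is positive when
$\kappa$ is large or $\beta$ is small, and that it vanishes when $\beta$ is large and
$\kappa$ is small. Eldridge, Forsstr\"om and Schweinhart~\cite{efs} obtained corresponding
bounds for the Potts lattice Higgs model, and we use their cellular representation.
Straight Wilson lines deep in the free phase are studied in~\cite{f25}. The idea of
coupling the Higgs model to its limit at $\beta=\infty$ comes from~\cite{flv,f21}. There it
is assumed that, in our normalization, $\kappa>3$, whereas numerically
$\kappa_c\approx0.15$ when $m=4$.

Close to $\kappa_c$, the matter field offers no small parameter. We obtain one by coarse
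graining, using the results of Pisztora~\cite{pis}, Bodineau~\cite{bod}, and
Duminil-Copin, Goswami and Raoufi~\cite{dgr} on the supercritical Ising model. The method
of building a cluster expansion from space-time blocks of the Glauber dynamics is due to
Ott~\cite{ott1,ott2}, who used it to prove analyticity of the Ising pressure; see also
D'Alimonte and Gassmann~\cite{dg}, and the related stability result of Crawford and
De~Roeck~\cite{cdr}. Lemma~\ref{lemma: relaxation} is a weak form of a theorem of
Martinelli and Olivieri~\cite{mo} and Harel and Spinka~\cite{hs}, and we follow their
argument. The convexity used in Section~\ref{sec: upper} is a familiar consequence of
reflection positivity~\cite{bac}.

What is new here is the treatment of the gauge field and of the lines. Vortices interact
with matter and with Wilson lines through linking, which is not a local effect. We show
that this interaction splits along good blocks (Proposition~\ref{proposition: local}). We
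then write $W(\gamma)$, which is exponentially small in $|\gamma|$, as the partition
function of a dilute polymer gas (Proposition~\ref{proposition: polymer}).

\subsection{Structure of paper}
Section~\ref{sec: prelim} collects known results. In Section~\ref{sec: upper}, we bound the
ratio from above for all $\kappa$. In Section~\ref{sec: notation}, we introduce blocks, and
in Section~\ref{sec: local}, we prove the splitting property. Section~\ref{sec: dynamics}
couples the dynamics of the Higgs model and of the Ising model.
Section~\ref{sec: polymer} contains the polymer expansion and the proof of
Theorem~\ref{theorem: decoupling}. In Section~\ref{sec: proof}, we prove
Theorem~\ref{theorem: main} and the claims in the two examples.

\section{Preliminaries}\label{sec: prelim}

\subsection{Unitary gauge and correlation inequalities}
The substitution $\sigma\mapsto\sigma+d\phi$ removes $\phi$ both from~\eqref{eq: model} and
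from the observables. From now on we therefore set $\phi=0$, and write
$W_N(\gamma)\coloneqq\E_N[(-1)^{\sigma(\gamma)}]$. The model is then a ferromagnet in the
variables $(-1)^{\sigma(e)}$, to which the inequalities of Griffiths and
Ginibre~\cite{gin} apply. They show that $W_N(\gamma)$ is non-negative and increasing in
$N$, $\beta$ and $\kappa$, and that $W(\gamma+\gamma')\geq W(\gamma)W(\gamma')$. Hence
$W(\gamma)$ exists, can be computed along any exhausting sequence of boxes, is invariant
under the symmetries of $\Z^m$, and is positive if $\kappa>0$. They also show that changing
the signs of some couplings in a ferromagnet cannot increase the absolute value of the
expectation of a product of spins.

We use the Poincar\'e lemma~\cite[Lemma~2.2]{cha} in two forms. A $1$-form $\sigma$ on a
box with $d\sigma=0$ equals $d\psi$ for some $0$-form $\psi$. A closed $2$-form on $\Z^m$
that is supported in the interior of a box equals $df$ for some $1$-form $f$ supported in
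that box.

\subsection{The cellular representation}\label{sec: cellular}
By a \emph{cell} we mean an edge or a plaquette. For an edge $a$, let $\bar a\coloneqq a$
and $p_a\coloneqq1-e^{-2\kappa}$. For a plaquette $a$, let $\bar a\coloneqq\partial a$ and
$p_a\coloneqq1-e^{-2\beta}$. A \emph{configuration} $\omega$ declares each cell of
$\Lambda_N$ open or closed. We associate to it the vector space
\[
 Z(\omega)\coloneqq\{\text{$1$-forms $\sigma$ on $\Lambda_N$}\colon
 \sigma(\bar a)=0\text{ for every open cell }a\},
\]
and we write $\gamma\perp Z$ if $\sigma(\gamma)=0$ for all $\sigma\in Z$. Let $\nu_N$ be
the probability measure with
\[
 \nu_N(\omega)\propto|Z(\omega)|\prod_{a\text{ open}}p_a\prod_{a\text{ closed}}(1-p_a).
\]
The factor of the cell $a$ in~\eqref{eq: model} is proportional to
$1-p_a+p_a\mathbf 1(\sigma(\bar a)=0)$. Expanding the product of these factors gives, as
in~\cite{efs},
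\begin{equation}\label{eq: cellular}
 W_N(\gamma)=\nu_N\bigl(\gamma\perp Z(\omega)\bigr).
\end{equation}
A cell $a$ is \emph{redundant} in $\omega$ if $\bar a\perp Z(\omega^a)$, where $\omega^a$
is $\omega$ with $a$ closed. Given the other cells, $a$ is open with probability $p_a$ if
it is redundant, and with probability $p_a/(2-p_a)$ otherwise. For a plaquette, the latter
number is $\tanh\beta$. By a \emph{cluster} we always mean a connected component of the
graph of open edges.

\subsection{The Ising model}
Let $M_r(\kappa)$ be the Ising magnetization at the origin when all spins on the boundary
of $\Lambda_r$ are fixed to $+1$. It decreases to $M(\kappa)$ as $r\to\infty$. For a box
$D$, let $\mathsf P^{\mathrm w}_D$ and $\mathsf P^{\mathrm f}_D$ be the wired and free
FK-Ising measures with edge parameter $1-e^{-2\kappa}$. We refer to~\cite{gri} for their
basic properties.

\begin{theorem}\label{theorem: ising}
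Let $m\geq3$. In the following, $C$ and $c>0$ may depend on $\kappa$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{item: subcritical} \textnormal{\cite{abf,drt,ads}} If $\kappa<\kappa_c$, then
 $M_r(\kappa)\leq e^{-cr}$. Also, $M(\kappa)\to0$ as $\kappa\downarrow\kappa_c$.
\item\label{item: pisztora} \textnormal{\cite{pis,bod}} Let $\kappa>\kappa_c$, and consider
 the FK-Ising measure on $\Lambda_{2n}$ with any boundary condition. With probability at
 least $1-Ce^{-cn}$, the restriction of the configuration to $\Lambda_n$ has a cluster that
 touches all faces of $\Lambda_n$ and contains every open path in $\Lambda_n$ of diameter
 at least $n$.
\item\label{item: mixing} \textnormal{\cite{dgr}} If $\kappa>\kappa_c$ and $e$ contains the
 origin, then
 $\mathsf P^{\mathrm w}_{\Lambda_n}(e\text{ open})
 -\mathsf P^{\mathrm f}_{\Lambda_n}(e\text{ open})\leq Ce^{-cn}$.
\end{enumerate}
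\end{theorem}

For~\ref{item: pisztora}, see also~\cite[Section~3.1]{dgr}. Part~\ref{item: mixing} is the
ratio weak mixing property~\cite[Corollary~1.4]{dgr}, applied to the events that all edges
of $\Lambda_{2n+1}$ not in $\Lambda_{2n}$ are open, or that they are all closed. It implies
that for $\kappa>\kappa_c$, the number $W_{\infty,\kappa}(\gamma)$ is the correlation of
the spins in $\partial\gamma$ in the plus state. In particular,
\begin{equation}\label{eq: ising lower}
 W_{\infty,\kappa}(\gamma)\geq M(\kappa)^{|\partial\gamma|},
\end{equation}
and $W_{\infty,\kappa}(\gamma)\to M(\kappa)^2$ if $\gamma$ has two endpoints whose distance
tends to infinity.

\subsection{A perimeter law}
The next lemma is standard. We include a proof because we need the coefficient to tend to
zero.

\begin{lemma}\label{lemma: perimeter}
There are $\beta_1,C<\infty$, depending only on $m$, such that
$W(\gamma)\geq e^{-\mu|\gamma|}$ with $\mu\coloneqq Ce^{-2\beta}$, for all
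$\beta\geq\beta_1$, all $\kappa\geq0$, and all rectangular loops $\gamma$.
\end{lemma}

\begin{proof}
Call two plaquettes adjacent if they are faces of the same $3$-cell. Let $\mathcal F$ be
the family of connected sets $F$ of plaquettes with $\dist(F,\gamma)\leq|F|+1$. It has at
most $C^n|\gamma|$ members of size $n$. Under $\nu_N$, the set of open plaquettes dominates
Bernoulli percolation with parameter $\tanh\beta\geq1-2e^{-2\beta}$. By Harris' inequality,
the probability that no $F\in\mathcal F$ is entirely closed is at least
\[
 \prod_{F\in\mathcal F}\bigl(1-(2e^{-2\beta})^{|F|}\bigr)\geq\exp(-Ce^{-2\beta}|\gamma|)
\]
when $\beta$ is large. Assume that this event occurs. Let $\sigma\in Z(\omega)$, let $S$ be
the flat surface bounded by $\gamma$, and let $F$ be a component of the support of
$d\sigma$ that meets $S$. Then $F\notin\mathcal F$, so $|F|$ is less than the diameter of
$S$. For large $N$, the indicator of $F$ is therefore a closed $2$-form on $\Z^m$. As $F$
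has diameter at most $|F|$, this form equals $df$ with $f$ supported within distance
$|F|+1$ of $F$. Hence $F$ contributes $df(S)=f(\gamma)=0$ to
$d\sigma(S)=\sigma(\gamma)$. Thus $\gamma\perp Z(\omega)$, and we conclude
by~\eqref{eq: cellular}.
\end{proof}

\section{An upper bound}\label{sec: upper}

The following bound holds for all $\kappa$, including $\kappa_c$.

\begin{proposition}\label{proposition: upper}
Let $\beta\geq\beta_1$ and $\mu$ be as in Lemma~\ref{lemma: perimeter}, and let
$\kappa\geq0$. For every integer $r$ with $1\leq r\leq\min(R,T/2)$, we have
\begin{equation}\label{eq: upper 1}
 \rho_{\beta,\kappa}(R,T)\leq M_r(\kappa)^4\exp\bigl(\mu r(4+2T/R)\bigr).
\end{equation}
Moreover, for all $R\geq1$ and $T\geq2$, we have
\begin{equation}\label{eq: upper 2}
 \rho_{\beta,\kappa}(R,T)\leq M_{\lfloor T/2\rfloor}(\kappa)^4e^{4\mu T}.
\end{equation}
\end{proposition}

\begin{proof}
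Let $H$ be the hyperplane on which the first coordinate equals $-r$. We work in a large box
that is symmetric about $H$, and let it increase to $\Z^m$ at the end. Given the values of
$\sigma$ on the edges in $H$, its restrictions to the two sides of $H$ are independent, and
their laws are mirror images of each other.

For $j\geq0$, let $u_j$ be the U-shaped path with a base of length $T$ and legs of length
$j$ that has the same endpoints in $H$ as the part of $\gamma_1$ to the left of $H$, and
lies on the same side. Let $F_j$ be the conditional expectation of $(-1)^{\sigma(u_j)}$
given the edges in $H$. Then $\E[F_iF_j]$ is the expectation of a rectangular loop with
side lengths $i+j$ and $T$. Let $V(j)$ be the logarithm of the infinite volume expectation
of a loop with side lengths $2j$ and $T$, with $V(0)\coloneqq0$. The Cauchy--Schwarz
inequality for $\E[F_jF_{j+2}]$ shows that $V$ is convex, and hence
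\begin{equation}\label{eq: convexity}
 V(R-r)\leq(1-r/R)V(R).
\end{equation}

Write $\gamma_1=u_{R-r}+s_x+s_y$, where $s_x$ and $s_y$ are the segments of length $r$
ending at $x$ and $y$. Condition on all edges that have no endpoint in $x+\Lambda_{r-1}$ or
$y+\Lambda_{r-1}$. Since $T\geq2r$, the remaining edges near $x$ are then independent of
those near $y$. The conditional expectation $h_x$ of $(-1)^{\sigma(s_x)}$ depends only on
the edges in the boundary of $x+\Lambda_r$. By the correlation inequalities, $|h_x|$ is at
most the value obtained by setting $\sigma=0$ on these edges and raising $\beta$ to
$\infty$. This value is $M_r(\kappa)$. The same holds at $y$. The function $h_xh_y$ depends
only on edges in $H$ or to the right of $H$, so
\[
 \E\bigl[(-1)^{\sigma(\gamma_1)}\bigr]=\E\bigl[(-1)^{\sigma(u_{R-r})}h_xh_y\bigr]
 =\E[F_{R-r}h_xh_y]\leq M_r(\kappa)^2\,\E[F_{R-r}^2]^{1/2}.
\]
As $W(\gamma_1)=W(\gamma_2)$, this and~\eqref{eq: convexity} give
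\[
 \rho_{\beta,\kappa}(R,T)\leq M_r(\kappa)^4e^{V(R-r)-V(R)}\leq M_r(\kappa)^4e^{-rV(R)/R}.
\]
By Lemma~\ref{lemma: perimeter}, $V(R)\geq-\mu(4R+2T)$, which proves~\eqref{eq: upper 1}.

If $T\leq2R$, then~\eqref{eq: upper 2} follows from~\eqref{eq: upper 1} with
$r=\lfloor T/2\rfloor$. If $T>2R$, it follows from the bounds
$W(\gamma_1)\leq W_{\infty,\kappa}(\gamma_1)\leq M_{\lfloor T/2\rfloor}(\kappa)^2$ and
$W(\gamma)\geq e^{-4\mu T}$.
\end{proof}

\section{Additional notation and standing assumptions}\label{sec: notation}

Until the end of Section~\ref{sec: polymer}, we fix $\varepsilon>0$ and $k\geq1$, assume
that $\kappa\geq\kappa_c+\varepsilon$, and put $M_*\coloneqq M(\kappa_c+\varepsilon)>0$.
The letter $L$ denotes a positive even integer, which will be chosen in
Section~\ref{sec: dynamics}.

We refer to the points $z$ of a second copy of $\Z^m$ as \emph{blocks}. A cell $a$ whose
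smallest corner is $v$ belongs to the block $z(a)\coloneqq\lfloor v/L\rfloor$, where the
integer part is taken in each coordinate. We associate to $z$ the boxes
\[
 Q_z\coloneqq Lz+\Lambda_L,\quad U_z\coloneqq Lz+\Lambda_{2L},\quad
 B_z\coloneqq Lz+\Lambda_{5L},\quad D_z\coloneqq Lz+\Lambda_{6L}.
\]
Every cell $a$ is contained in $Lz(a)+[0,L]^m$, and thus in $Q_{z(a)}$. The blocks of a
plaquette and of its four edges are at mutual distance at most one.

A vertex $v$ is \emph{large} if its cluster has diameter at least $L$. This depends only on
the edges in $v+\Lambda_L$.

\begin{definition}
A configuration of edges is \emph{well connected at $z$} if
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} for each $v\in U_z$, the box $v+\Lambda_L$ contains a large vertex, and
\item\label{W2} any two large vertices of $Lz+\Lambda_{3L}$ are joined by an open path in
 $B_z$.
\end{enumerate}
A configuration $\omega$ on $\Lambda_N$ is \emph{regular at $z$} if
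$B_z\subseteq\Lambda_N$, its edges are well connected at $z$, and all plaquettes of $B_z$
are open. Both properties depend only on the cells of $B_z$.
\end{definition}

For a set $K$ of blocks, let
\[
 Z_K(\omega)\coloneqq\{\sigma\in Z(\omega)\colon\sigma(e)=0\text{ whenever }z(e)\notin K\}.
\]
This space depends only on the cells whose blocks are within distance one of $K$.

\section{Splitting along regular blocks}\label{sec: local}

Whether $\alpha\perp Z(\omega)$ may in general depend on cells far from $\alpha$. The main
result of this section shows that regular blocks screen this dependence. No assumption is
made on the shape of the sets $K_i$.

\begin{proposition}\label{proposition: local}
Let $K_1,\dots,K_n$ be finite sets of blocks at mutual distance at least two, and let $K$
be their union. Let $\cG$ be a set of blocks at which $\omega$ is regular, which is
disjoint from $K$ and contains every block at distance one from $K$. Let $\alpha$ be a
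chain with $z(e)\in K\cup\cG$ for all $e\in\alpha$, and with no endpoint in
$\bigcup_{z\in\cG}U_z$. Then
\[
 \alpha\perp Z(\omega)\quad\Longleftrightarrow\quad
 \alpha\perp Z_{K_i}(\omega)\text{ for all }i.
\]
\end{proposition}

The proof relies on a choice of gauge in the regular blocks.

\begin{lemma}\label{lemma: gauge}
Let $\omega$ be regular at every $z\in\cG$, and let $\sigma\in Z(\omega)$. Then there is a
$0$-form $\psi$, supported in $\bigcup_{z\in\cG}U_z$, such that $d\psi\in Z(\omega)$ and
$\sigma(e)=d\psi(e)$ whenever $z(e)\in\cG$.
\end{lemma}

\begin{proof}
Let $z\in\cG$. All plaquettes of $B_z$ are open, so $\sigma=d\psi_z$ on $B_z$ for some
$\psi_z$. This function is constant along open paths in $B_z$. By~\ref{W2}, we may
normalize it to vanish at the large vertices of $Lz+\Lambda_{3L}$.

Suppose that $v\in U_z\cap U_{z'}$ with $z,z'\in\cG$. By~\ref{W1}, there is a lattice path
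$\pi$ in $v+\Lambda_L$ from $v$ to a large vertex, and
$\psi_z(v)=\sigma(\pi)=\psi_{z'}(v)$. The functions $\psi_z$ thus combine to a single
function $\psi_*$ on $\bigcup_{z\in\cG}U_z$.

A cluster of diameter less than $L$ that meets $Q_z$ for some $z\in\cG$ is contained in
$U_z$, and $\psi_*$ is constant on it. Let $\psi\coloneqq\psi_*$ on all such clusters, and
let $\psi\coloneqq0$ elsewhere. Then $\psi$ is constant on every cluster. Hence $d\psi$
vanishes on open edges, and since $dd\psi=0$, we have $d\psi\in Z(\omega)$. For $z\in\cG$,
we have $\psi=\psi_z$ on $Q_z$, because both functions vanish at large vertices. Every edge
$e$ lies in $Q_{z(e)}$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: local}]
The implication from left to right is trivial. For the converse, let $\sigma\in Z(\omega)$,
and let $\psi$ be given by Lemma~\ref{lemma: gauge}. Then
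$\tau\coloneqq\sigma+d\psi\in Z(\omega)$ vanishes on the edges with blocks in $\cG$. Let
$\tau_i$ agree with $\tau$ on the edges with blocks in $K_i$, and be zero elsewhere. If a
plaquette $p$ has an edge with block in $K_i$, then all its edges have blocks in
$K_i\cup\cG$, and so $d\tau_i(p)=d\tau(p)$. Therefore $\tau_i\in Z_{K_i}(\omega)$, and
\[
 \sigma(\alpha)=\psi(\partial\alpha)+\sum_{i=1}^n\tau_i(\alpha)=0.\qedhere
\]
\end{proof}

\section{A coupling of two dynamics}\label{sec: dynamics}

\subsection{The dynamics}
Consider a Poisson process of \emph{marks} $(a,t,u)$, where $a$ is a cell of $\Z^m$,
$t\in\mathbb R$ and $u\in[0,1]$, with intensity one for each cell. We write $\PP$ and $\E$
for its law and expectation. A mark $(a,t,u)$ updates the cell $a$ at time $t$. If $a$ is
redundant, then it becomes open if $u\leq p_a$. If $a$ is not redundant, then it becomes
open if $u\leq p_a/(2-p_a)$. In all other cases it becomes closed.

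The marks of the cells of $\Lambda_N$ drive a Markov process with stationary law $\nu_N$.
Almost surely, there are arbitrarily early time intervals in which the marks force all
cells to open. So the process can be started at time $-\infty$. This gives a stationary
process $(\omega^N_t)_{t\in\mathbb R}$ which is a function of the marks.

The marks of the edges of a box $D$ also drive the \emph{free} and \emph{wired Ising
dynamics} on $D$, with stationary laws $\mathsf P^{\mathrm f}_D$ and
$\mathsf P^{\mathrm w}_D$. The rule is the same, except that an edge now counts as
redundant if its endpoints are joined by other open edges of $D$. In the wired dynamics,
all boundary vertices of $D$ count as joined to each other. These dynamics are monotone. If
the wired dynamics on $D$ is at some time above a wired or free dynamics on a box
$D'\supseteq D$, then it stays above it on $D$. In the same way, the free dynamics on $D$
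stays below.

The \emph{sandwich} on $D$ started at time $s$ is the pair $(X^+,X^-)$, where $X^+$ is the
wired dynamics started with all edges open, and $X^-$ is the free dynamics started with all
edges closed.

\subsection{Good sites}
A \emph{site} is a pair $(z,j)$, where $z$ is a block and $j\geq0$ is an integer. Its time
interval is $I_j\coloneqq[-(j+1)L,-jL]$, and its marks are the marks $(a,t,u)$ with
$z(a)=z$ and $t\in I_j$. For a set $\cK$ of sites, let $\cN_r(\cK)$ be the set of sites
within distance $r$ of $\cK$, and let $\cK_j\coloneqq\{z\colon(z,j)\in\cK\}$.

\begin{definition}
The site $(z,j)$ is \emph{good} if the following hold. Otherwise it is \emph{bad}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Each plaquette of $D_z$ has a mark during $I_{j+2}$, and all its marks
 during $I_{j+2}\cup I_{j+1}\cup I_j$ have $u\leq\tanh\beta$.
\item\label{G2} The sandwich on $D_z$ started at time $-(j+2)L$ has the property that at
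 all times in $I_j$, the two configurations agree on $B_z$ and are well connected at $z$.
\end{enumerate}
\end{definition}

Whether a site is good depends only on the marks of the sites within distance $6$ of it.
The rest of this section is devoted to the following two propositions.

\begin{proposition}\label{proposition: good}
For every $\delta>0$ there are $\beta_0,L_0<\infty$, depending only on $m$, $\varepsilon$
and $\delta$, with the following property. For each $\kappa\geq\kappa_c+\varepsilon$ there
is an even $L\leq L_0$ such that, for all $\beta\in[\beta_0,\infty]$, each site is bad with
probability at most $\delta$.
\end{proposition}

\begin{proposition}\label{proposition: determination}
Let $\cK$ be a finite set of sites, and assume that all sites of $\cN_7(\cK)\setminus\cK$
are good. Let $N$ be so large that $D_z\subseteq\Lambda_N$ for all $(z,j)\in\cN_7(\cK)$.
Then the states $\omega^N_t(a)$, for $(z(a),j)\in\cN_7(\cK)$ and $t\in I_j$, are given by a
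function of the marks of $\cN_{13}(\cK)$ that does not depend on $N$.
\end{proposition}

We first prove two lemmas. Let $h(n)$ be the probability that the sandwich on $\Lambda_n$,
started at time $0$, disagrees at time $n$ on a given edge containing the origin. By
symmetry, the choice of edge does not matter, and by monotonicity, $h$ is non-increasing.

\begin{lemma}\label{lemma: relaxation}
For each $\kappa>\kappa_c$ there is $C<\infty$ such that $h(n)\leq Ce^{-\sqrt n}$ for all
$n\geq1$.
\end{lemma}

\begin{proof}
Let $e$ be the given edge. Let $Y^+\geq Y^-$ be the stationary wired and free dynamics on
$\Lambda_s$. By Theorem~\ref{theorem: ising}\ref{item: mixing}, they disagree on $e$ at a
given time with probability at most $Ce^{-cs}$. The sandwich on $\Lambda_s$ eventually
coincides with $(Y^+,Y^-)$, so $\limsup_n h(n)\leq Ce^{-cs}$ for every $s$. Thus
$h(n)\to0$. We claim that
\begin{equation}\label{eq: recursion}
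 h(2n)\leq Ce^{-cs}+Cs^mh(n)^2,\qquad1\leq s\leq n.
\end{equation}
Let $(X^+,X^-)$ be the sandwich on $\Lambda_{2n}$ started at time $0$, and let $\mathcal A$
be the event that $X^+_n=X^-_n$ on $\Lambda_s$. Then $\PP(\mathcal A^c)\leq Cs^mh(n)$. If
$X^+_{2n}(e)\neq X^-_{2n}(e)$, then the sandwich on $\Lambda_n$ started at time $n$ also
disagrees on $e$ at time $2n$. The latter event has probability $h(n)$ and is independent
of $\mathcal A$. This accounts for the last term in~\eqref{eq: recursion}. On $\Lambda_s$
we always have $X^-_n\leq Y^+_n$ and $X^+_n\geq Y^-_n$. On $\mathcal A$, it follows that
$Y^-\leq X^-\leq X^+\leq Y^+$ on $\Lambda_s$ at time $n$, and hence at all later times.
This accounts for the first term.

Let $b_i\coloneqq b(3/2)^i$ and $s_i\coloneqq\lceil2b_i/c\rceil$, where $b$ is so large
that $C(1+s_i^m)\leq e^{b_i/2}$ for all $i\geq0$. Choose $n_0\geq2b/c+1$ with
$h(n_0)\leq e^{-b}$. Then $s_i\leq2^in_0$, and induction using~\eqref{eq: recursion} with
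$s=s_i$ gives $h(2^in_0)\leq e^{-b_i}$ for all $i$. Since $3/2>\sqrt2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma: sandwich}
Let $(z,j)$ be good, and let $D_z\subseteq\Lambda_N$. Then for all $t\in I_j$, the
configuration $\omega^N_t$ is regular at $z$, and on the edges of $B_z$ it agrees with the
sandwich in~\ref{G2}.
\end{lemma}

\begin{proof}
By~\ref{G1}, all plaquettes of $D_z$ are open in $\omega^N$ during $I_{j+1}\cup I_j$.
Consider a configuration $\omega$ with this property and an edge $e$ of $D_z$.

If the endpoints of $e$ are joined by other open edges of $D_z$, then $e$ is redundant in
$\omega$. Indeed, each $\sigma\in Z(\omega^e)$ equals $d\psi$ on $D_z$, where $\psi$ is
constant along open paths in $D_z$. Suppose instead that the endpoints are not joined in
the wired sense. Then one of them lies in a cluster $S$ of $\omega^e$ that contains neither
the other endpoint nor a boundary vertex of $D_z$. The form $d\mathbf 1_S$ belongs to
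$Z(\omega^e)$ and is non-zero on $e$, so $e$ is not redundant.

The update rule for $e$ thus lies between the free and wired Ising rules. By induction over
the marks, $X^-\leq\omega^N\leq X^+$ on the edges of $D_z$ during $I_{j+1}\cup I_j$. The
lemma now follows from~\ref{G2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: good}]
Fix $\kappa>\kappa_c$. We first show that the probability that~\ref{G2} fails tends to zero
as $L\to\infty$.

Consider a configuration in which the event in
Theorem~\ref{theorem: ising}\ref{item: pisztora} occurs in each of the boxes
$v+\Lambda_{L/2}$ with $v\in Lz+\Lambda_{3L}$. The crossing clusters of these boxes consist
of large vertices, which gives~\ref{W1}. If $v$ and $v'$ are neighbors, then the crossing
cluster of $v+\Lambda_{L/2}$ contains a path of diameter at least $L/2$ inside
$v'+\Lambda_{L/2}$, so the two crossing clusters meet. Also, a large vertex $v$ belongs to
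the crossing cluster of $v+\Lambda_{L/2}$. This gives~\ref{W2}. Hence a sample from
$\mathsf P^{\mathrm w}_{D_z}$ is well connected at $z$ with probability at least
$1-CL^me^{-cL}$.

Say that there is a failure at time $t$ if the sandwich in~\ref{G2} then disagrees on $B_z$
or is not well connected at $z$. The stationary wired dynamics on $D_z$ lies between $X^-$
and $X^+$. So for each $t\geq-(j+1)L$, a failure at time $t$ has probability at most
$q_L\coloneqq CL^m(h(L)+e^{-cL})$. Let $n_L$ be the number of edges of $B_z$. With
conditional probability $e^{-1}$, none of these edges has a mark during the $1/n_L$ time
units after the first failure in $I_j$, and then the failure lasts throughout this period.
Taking the expectation of the total duration of failures, we get
\[
 \PP\bigl(\text{\ref{G2} fails}\bigr)\leq e\,n_L(L+1)q_L.
\]
By Lemma~\ref{lemma: relaxation}, this tends to zero. The same conclusion holds for
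$\kappa=\infty$, where every mark opens its edge.

The probability that~\ref{G1} fails is at most $CL^m(e^{-L}+Le^{-2\beta})$. For each
$\kappa\in[\kappa_c+\varepsilon,\infty]$, choose $L$ such that $CL^me^{-L}<\delta/3$ and
such that~\ref{G2} fails with probability less than $\delta/3$. For fixed $L$, the latter
probability is continuous in $1-e^{-2\kappa}$, because it involves an almost surely finite
number of marks with uniformly distributed $u$. By compactness, finitely many values of $L$
suffice. Finally, choose $\beta_0$ with $CL^{m+1}e^{-2\beta_0}<\delta/3$ for all of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: determination}]
For the sites of $\cN_7(\cK)\setminus\cK$, the claim follows from
Lemma~\ref{lemma: sandwich}. For the sites of $\cK$, we go through their marks in
chronological order. If $(z,j)\in\cK$, then $(z,j+1)\in\cN_7(\cK)$, so the states in the
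block $z$ at the beginning of $I_j$ have been found when they are needed. It thus suffices
to consider a mark $(a,t,u)$ of a site $(z(a),j)\in\cK$, and to show that the redundancy of
$a$ in the current configuration $\omega$ can be read off from the cells whose blocks $z$
satisfy $(z,j)\in\cN_7(\cK)$.

Let $K\coloneqq\cK_j\cup(z(a)+\Lambda_6)$, and let $\cG$ be the set of blocks at distance
one from $K$. If $z\in\cG$, then $(z,j)\in\cN_7(\cK)\setminus\cK$, so $\omega$ is regular
at $z$ by Lemma~\ref{lemma: sandwich}. Moreover, $z$ is at distance at least $7$ from
$z(a)$, so $B_z$ is disjoint from $a$. Hence $\omega^a$ is also regular at $z$, and
$\bar a$ has no endpoint in $U_z$. By Proposition~\ref{proposition: local}, the cell $a$ is
redundant if and only if $\bar a\perp Z_K(\omega^a)$. This condition involves only cells
with blocks in $K\cup\cG$.
\end{proof}

\section{A polymer expansion}\label{sec: polymer}

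In this section we prove Theorem~\ref{theorem: decoupling}. We take $L$ and $\beta$ as in
Proposition~\ref{proposition: good}, for a small $\delta$ that depends only on $m$, $k$ and
$M_*$. A set of sites is \emph{$r$-connected} if any two of its sites are linked by a
sequence of its sites with steps of length at most $r$.

\subsection{Marked sites and components}
Fix a set $\mathcal X$ of at most $k$ vertices. We will only consider chains $\gamma$ with
$\partial\gamma\subseteq\mathcal X$. For each $v\in\mathcal X$, the blocks $z$ with
$v\in U_z$ form a box with at most five blocks along each side. As long as two of these
boxes are at distance at most $26$, replace them by the smallest box containing both. This
leaves at most $k$ boxes, at mutual distance more than $26$, with at most $31k$ blocks
along each side. Let $\mathcal J$ be the collection of these boxes, where a block $z$ is
identified with the site $(z,0)$. Their union $\cT$ is the set of \emph{marked} sites. Its
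size is at most $t_0\coloneqq k(31k)^m$.

The \emph{components} are the maximal $7$-connected sets of sites that are bad or marked.
Any set of $n$ sites contains $n/25^{m+1}$ sites at mutual distance more than $12$, and
these are bad independently of each other. Consequently, for every finite set $Y$ of sites,
\begin{equation}\label{eq: peierls}
 \PP(\text{all sites of $Y\setminus\cT$ are bad})\leq\delta^{|Y\setminus\cT|/25^{m+1}}.
\end{equation}
For small $\delta$, the size of the component of a site therefore has an exponential tail.
In particular, all components are almost surely finite.

For a finite $7$-connected set $\cK$, let $\mathcal C_\cK$ be the event that $\cK$ is a
component. On this event, define
\[
 \chi_\gamma(\cK)\coloneqq\mathbf 1\bigl(\gamma\perp Z_{\cK_0}(\omega^N_0)\bigr)
 \qquad\text{for $N$ large}.
\]
By Proposition~\ref{proposition: determination}, this does not depend on $N$, and both
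$\mathcal C_\cK$ and $\mathbf 1_{\mathcal C_\cK}\chi_\gamma(\cK)$ depend only on the marks
of $\cN_{13}(\cK)$. We call $(z(e),0)$ the \emph{site of the edge} $e$. Note that
$\chi_\gamma(\cK)$ depends on $\gamma$ only through the edges of $\gamma$ with sites in
$\cK$, and that it equals one if there are no such edges.

\begin{lemma}\label{lemma: product}
If $\partial\gamma\subseteq\mathcal X$, then
$W(\gamma)=\E\bigl[\prod_\cK\chi_\gamma(\cK)\bigr]$, where the product is over all
components.
\end{lemma}

\begin{proof}
Let $\cK^1,\dots,\cK^n$ be the components that contain the site of an edge of $\gamma$, and
let $K_i\coloneqq\cK^i_0$. Let $\cG$ consist of the blocks outside $\bigcup_iK_i$ that are
at distance one from this union or are the block of an edge of $\gamma$. For $z\in\cG$, the
site $(z,0)$ is neither bad nor marked. So $\omega^N_0$ is regular at $z$ for large $N$,
and $\gamma$ has no endpoint in $U_z$. By Proposition~\ref{proposition: local}, the
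indicator of $\gamma\perp Z(\omega^N_0)$ equals $\prod_i\chi_\gamma(\cK^i)$ for all large
$N$. The lemma follows from~\eqref{eq: cellular} and dominated convergence.
\end{proof}

Components that contain no marked site are rare. The marked boxes, on the other hand, are
always present, and $\chi_\gamma$ need not be close to one on them, since $M(\kappa)$ may
be small. We will therefore divide by
\[
 \pi_\gamma(J)\coloneqq\PP\bigl(\chi_\gamma(J)=1\mid\mathcal C_J\bigr),\qquad J\in\mathcal J.
\]

\begin{lemma}\label{lemma: normalizer}
If $\delta$ is small enough, then $\pi_\gamma(J)\geq M_*^k/2$ for all $J\in\mathcal J$ and
all $\gamma$ with $\partial\gamma\subseteq\mathcal X$.
\end{lemma}

\begin{proof}
Let $\hat J$ be the box of vertices $\bigcup_{z\in J}(Lz+[0,L]^m)$, and let $N$ be large.
Let $\mathcal E$ be the event that all sites of $\cN_7(J)$ are good and all endpoints of
$\gamma$ in $\hat J$ are large in $\omega^N_0$. Then $\mathcal E\subseteq\mathcal C_J$.

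Assume that $\mathcal E$ occurs, and let $\sigma\in Z_J(\omega^N_0)$. Every plaquette that
has an edge in the support of $\sigma$ is open, so $d\sigma=0$. Thus $\sigma=d\psi$, where
we may take $\psi=0$ outside $\hat J$. The function $\psi$ is constant on clusters.
Applying~\ref{W1} and~\ref{W2} at the blocks within distance $7$ of $J$, we see that every
large vertex of $\hat J$ is in the same cluster as a vertex outside $\hat J$. Hence
$\sigma(\gamma)=\psi(\partial\gamma)=0$. This shows that $\chi_\gamma(J)=1$ on
$\mathcal E$, and so $\pi_\gamma(J)\geq\PP(\mathcal E)$.

Now run the stationary wired Ising dynamics on a box containing $D_z$ for all
$(z,0)\in\cN_7(J)$. If such a site is good, then this dynamics agrees with $\omega^N_0$ on
the edges of $B_z$ at time $0$, since both agree with the sandwich. Under a wired measure,
each vertex is joined to the boundary with probability at least $M_*$. By the FKG
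inequality, all endpoints of $\gamma$ in $\hat J$ are thus large with probability at least
$M_*^k$. Hence $\PP(\mathcal E)\geq M_*^k-\delta|\cN_7(J)|$, and $|\cN_7(J)|$ is bounded in
terms of $m$ and $k$.
\end{proof}

\subsection{The expansion}
A \emph{polymer} is a finite non-empty $26$-connected set of sites. Two polymers are
\emph{compatible} if their distance is more than $26$.

\begin{proposition}\label{proposition: polymer}
Let $\eta>0$, and let $\delta$ be small enough, depending on $m$, $k$, $M_*$ and $\eta$.
For every chain $\gamma$ with $\partial\gamma\subseteq\mathcal X$, there are real numbers
$\zeta_\gamma(Y)$ such that
\begin{equation}\label{eq: polymer}
 W(\gamma)=\prod_{J\in\mathcal J}\pi_\gamma(J)\cdot
 \sum_{\{Y_1,\dots,Y_n\}}\ \prod_{i=1}^n\zeta_\gamma(Y_i),
\end{equation}
where the sum is over all finite sets of pairwise compatible polymers, including the empty
set. Moreover, the following hold.
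\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{item: small} $|\zeta_\gamma(Y)|\leq\eta^{|Y|}$, and $\zeta_\gamma(Y)=0$ unless
 $Y$ contains a marked site or the site of an edge of $\gamma$.
\item\label{item: local} The numbers $\zeta_\gamma(Y)$ and $\pi_\gamma(J)$ depend on
 $\gamma$ only through its edges with sites in $Y$ and in $J$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $J\in\mathcal J$ is contained in exactly one component. For a component $\cK$, let
\[
 \xi_\gamma(\cK)\coloneqq\chi_\gamma(\cK)
 \prod_{J\in\mathcal J\colon J\subseteq\cK}\pi_\gamma(J)^{-1}-1.
\]
This is zero unless $\cK$ contains a marked site or the site of an edge of $\gamma$. By
Lemma~\ref{lemma: normalizer}, any product of the numbers $|\xi_\gamma(\cK)|$ over distinct
components is at most $C_0\coloneqq(2/M_*^k)^k$. By Lemma~\ref{lemma: product},
\[
 W(\gamma)=\prod_{J\in\mathcal J}\pi_\gamma(J)\cdot
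 \E\Bigl[\prod_\cK\bigl(1+\xi_\gamma(\cK)\bigr)\Bigr].
\]
For a finite set $Y$ of sites, define
\[
 \zeta_\gamma(Y)\coloneqq
 \E\Bigl[\prod_\cK\mathbf 1_{\mathcal C_\cK}\,\xi_\gamma(\cK)\Bigr],
\]
where the product is over the maximal $7$-connected subsets $\cK$ of $Y$. We expand
$\prod_\cK(1+\xi_\gamma(\cK))$, which has at most $|\gamma|+k$ non-trivial factors. A set
of components is determined by its union, so the expectation of this product equals
$\sum_Y\zeta_\gamma(Y)$. The random variable that defines $\zeta_\gamma(Y)$ depends only on
the marks of $\cN_{13}(Y)$. Hence $\zeta_\gamma(Y)$ factorizes over the maximal
$26$-connected subsets of $Y$. This proves~\eqref{eq: polymer}. Part~\ref{item: local} and
the second claim in~\ref{item: small} are clear from the definitions.

It remains to bound $\zeta_\gamma(Y)$ for a polymer $Y$. Suppose first that
$Y\subseteq\cT$. Then $Y$ lies in a single box $J$. If $Y\neq J$, then no subset of $Y$ is
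a component. If $Y=J$, then $\zeta_\gamma(Y)=0$ by the definition of $\pi_\gamma(J)$. So
$\zeta_\gamma(Y)=0$ in both cases. If $Y\not\subseteq\cT$, then
$|Y|\leq(1+t_0)|Y\setminus\cT|$, and~\eqref{eq: peierls} gives
\[
 |\zeta_\gamma(Y)|\leq C_0\,\delta^{|Y|/(25^{m+1}(1+t_0))}\leq\eta^{|Y|}
\]
when $\delta$ is small.
\end{proof}

\subsection{A proof of Theorem~\ref{theorem: decoupling}}

\begin{proof}[Proof of~\eqref{eq: decoupling}]
Let $\mathcal X\coloneqq\partial\gamma\cup\partial\alpha\cup\partial\alpha'$. This set
contains the endpoints of all four chains in the definition of
$\Delta(\alpha,\alpha'\mid\gamma)$, so we can use the same marked sites for all of them.
The number of polymers of size $n$ that contain a given site is at most exponential in $n$.
We can thus choose $\eta$, depending only on $m$, such that for every polymer $Y$,
\[
 \sum_{Y'\text{ incompatible with }Y}\eta^{|Y'|}e^{2|Y'|}\leq|Y|.
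\]
This is the condition of Koteck\'y and Preiss~\cite{kp}. Their theorem gives, for each of
the four chains $\gamma'$,
\begin{equation}\label{eq: expansion}
 \log W(\gamma')=\sum_{J\in\mathcal J}\log\pi_{\gamma'}(J)+\sum_\Gamma\Phi_{\gamma'}(\Gamma).
\end{equation}
Here $\Gamma$ runs over the finite sets of polymers whose union $\bigcup\Gamma$ is
$26$-connected, and $\Phi_{\gamma'}(\Gamma)$ is a function of the numbers
$\zeta_{\gamma'}(Y)$, $Y\in\Gamma$. Moreover, with
$\|\Gamma\|\coloneqq\sum_{Y\in\Gamma}|Y|$, every site $s$ satisfies
\begin{equation}\label{eq: kp}
 \sum_{\Gamma\colon s\in\bigcup\Gamma}|\Phi_{\gamma'}(\Gamma)|\,e^{\|\Gamma\|}\leq1.
\end{equation}
(The theorem is stated for finitely many polymers. We can pass to the limit because of
Proposition~\ref{proposition: polymer}\ref{item: small} and~\eqref{eq: kp}.)

Insert~\eqref{eq: expansion} into the definition of $\Delta(\alpha,\alpha'\mid\gamma)$. By
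Proposition~\ref{proposition: polymer}\ref{item: local}, the four terms indexed by $\Gamma$
cancel unless $\bigcup\Gamma$ contains both the site of an edge $e\in\alpha$ and the site
of an edge of $\alpha'$. In that case, $\|\Gamma\|\geq\dist(e,\alpha')/(26L)-1$.
By~\eqref{eq: kp}, such terms contribute at most
\[
 4\sum_{e\in\alpha}e^{1-\dist(e,\alpha')/(26L)}.
\]
Likewise, the four terms indexed by $J$ cancel unless $J$ contains the site of an edge
$e\in\alpha$ with $\dist(e,\alpha')\leq31kL$. By Lemma~\ref{lemma: normalizer}, each of
these terms is at most $\log(2/M_*^k)$ in absolute value. Since $L\leq L_0$, we
obtain~\eqref{eq: decoupling}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq: comparison}]
Let $\mathcal X\coloneqq\partial\gamma$. We apply Lemma~\ref{lemma: product} at $\beta$ and
at $\infty$, with the same $L$ and the same marks. Let $S_0$ be the union of the sites of
the edges of $\gamma$ and of the components that contain them for the parameter $\infty$,
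and let $S\coloneqq\cN_{13}(S_0)$.

Suppose that every plaquette mark of $S$ has $u\leq\tanh\beta$. Then the same sites of
$\cN_7(S_0)$ are good for both parameters, so the components that contain sites of edges of
$\gamma$ are the same. All these plaquette marks open their plaquettes, so the construction
in the proof of Proposition~\ref{proposition: determination} also produces the same states.
The two products in Lemma~\ref{lemma: product} are then equal.

The set $S$ does not depend on the values $u$ of the plaquette marks. Hence
$|W_{\beta,\kappa}(\gamma)-W_{\infty,\kappa}(\gamma)|$ is at most
$1-\tanh\beta\leq2e^{-2\beta}$ times the expected number of plaquette marks of $S$. By the
Cauchy--Schwarz inequality, this expected number is at most $C\sum_s\PP(s\in S)^{1/2}$.
Since the sizes of the components have exponential tails, this is at most $C|\gamma|$.
\end{proof}

\section{Proof of the main result}\label{sec: proof}

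We apply Theorem~\ref{theorem: decoupling} with $k=6$. Throughout this section, constants
depend only on $m$ and $\varepsilon$ unless otherwise indicated. We will use that $\Delta$
is symmetric in its first two arguments, and that
\begin{equation}\label{eq: additivity}
 \Delta(\alpha_1+\alpha_2,\alpha'\mid\gamma)
 =\Delta(\alpha_1,\alpha'\mid\gamma)+\Delta(\alpha_2,\alpha'\mid\gamma+\alpha_1).
\end{equation}
We write $\Delta(\alpha,\alpha')$ when $\gamma$ is empty.

\subsection{The two examples}

\begin{proof}[Proof of~\eqref{eq: straight}]
Let $f(n)\coloneqq\log w(n)$. Let $\gamma$ be a segment with $n$ edges, and let $\alpha$
and $\alpha'$ be the single edges that extend it at its two ends.
By~\eqref{eq: decoupling},
\[
 |f(n+2)-2f(n+1)+f(n)|=|\Delta(\alpha,\alpha'\mid\gamma)|\leq Ce^{-cn}.
\]
Summing twice, we find $\lambda\in\mathbb R$ and $A>0$ with
$f(n)=\log A-\lambda n+O(e^{-cn})$. In particular,
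\begin{equation}\label{eq: amplitude}
 2f(r)-f(2r)=\log A+O(e^{-cr}).
\end{equation}
Given all other edges, the edges of a segment are independent, and hence
$w(n)\leq\tanh(\kappa+2(m-1)\beta)^n$. So $\lambda>0$ when $\beta<\infty$.

Equation~\eqref{eq: amplitude} also holds for $\beta=\infty$, where $w(n)\to M(\kappa)^2$
and thus $A=M(\kappa)^2$. Take $r\coloneqq\lceil2\beta/c\rceil$.
By~\eqref{eq: comparison} and~\eqref{eq: ising lower}, the left-hand side
of~\eqref{eq: amplitude} differs from its value at $\beta=\infty$ by
$O(\beta e^{-2\beta})$ when $\beta$ is large. This gives the bound on $A$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq: almost closed}]
The ratio in~\eqref{eq: almost closed} equals $\exp(-\Delta(\alpha,\gamma+\alpha))$. Let
$\alpha_r$ be the union of the two segments of length $r$ that extend $\alpha$ at its ends.
For $r'\geq r$, equations~\eqref{eq: additivity} and~\eqref{eq: decoupling} give
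\[
 |\Delta(\alpha,\alpha_{r'})-\Delta(\alpha,\alpha_r)|
 =|\Delta(\alpha,\alpha_{r'}+\alpha_r\mid\alpha_r)|\leq C\ell e^{-cr}.
\]
So $\Delta(\alpha,\alpha_r)$ converges as $r\to\infty$, and we denote the limit by
$-\log g(\ell)$. In the same way,
$|\Delta(\alpha,\gamma+\alpha)-\Delta(\alpha,\alpha_D)|\leq C\ell e^{-cD}$. This proves the
first claim. For $\beta=\infty$, the ratio equals $G(\ell)^2$ for every loop $\gamma$. The
second claim follows by applying the first claim, \eqref{eq: comparison}
and~\eqref{eq: ising lower} to a loop with $D=\lceil2\beta/c\rceil$ and
$|\gamma|\leq C(\ell+\beta)$.
\end{proof}

\subsection{A proof of Theorem~\ref{theorem: main}}

\begin{proof}[Proof of~\ref{item: free}]
By Theorem~\ref{theorem: ising}\ref{item: subcritical} and monotonicity in $\kappa$, we
have $M_r(\kappa)\leq e^{-cr}$ for all $\kappa\leq\kappa_c-\varepsilon$. Choose $\beta_0$
so large that $\mu\leq c/4$. The claim then follows from~\eqref{eq: upper 2}, together with
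the bound $\rho_{\beta,\kappa}(R,T)\leq1$ in the case $T=1$.
\end{proof}

\begin{proof}[Proof of~\ref{item: higgs}]
Let $r\coloneqq\min(R,T)$. For $i=1,2$, write $\gamma_i=\alpha_i+\gamma_i'$, where
$\alpha_i$ is the union of the two segments of length $r$ in $\gamma_i$ that end at $x$ and
$y$. These chains have six endpoints in total. By~\eqref{eq: additivity},
\[
 -\log\rho_{\beta,\kappa}(R,T)=\Delta(\gamma_1,\gamma_2)
 =\Delta(\alpha_1,\alpha_2)+\Delta(\gamma_2',\alpha_1\mid\alpha_2)
 +\Delta(\gamma_1',\gamma_2\mid\alpha_1).
\]
The chain $\gamma_1'$ consists of $T$ edges at distance at least $R$ from $\gamma_2$, and
of at most two edges at distance $j$ from the line through $x$ and $y$ for each $j\geq r$.
The same holds with the two halves exchanged. By~\eqref{eq: decoupling}, the last two terms
are therefore $O(Te^{-cR}+e^{-cr})$.

Each of the chains $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$ consists of two parallel
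segments at distance $T$ from each other. Applying~\eqref{eq: decoupling} to these pairs of
segments gives
\[
 \Delta(\alpha_1,\alpha_2)=2f(2r)-4f(r)+O(re^{-cT}).
\]
Together with~\eqref{eq: amplitude}, we obtain
\[
 \log\rho_{\beta,\kappa}(R,T)=2\log A+O\bigl(Te^{-cR}+Te^{-cT}+e^{-c\min(R,T)}\bigr).
\]
The error tends to zero along $(R_n,T_n)$. Hence $\rho(\beta,\kappa)=A^2>0$, and the
estimate follows from~\eqref{eq: straight}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq: uniform}]
Let $\eta>0$. By Theorem~\ref{theorem: ising}\ref{item: subcritical}, we can choose first
$\varepsilon>0$ and then $r\geq1$ such that $M_r(\kappa_c+\varepsilon)^4\leq\eta$. For
$\kappa\leq\kappa_c+\varepsilon$, we then have $M(\kappa)^4\leq\eta$,
and~\eqref{eq: upper 1} gives
\[
 \limsup_{n\to\infty}\rho_{\beta,\kappa}(R_n,T_n)
 \leq\eta\exp\bigl(\mu r(4+2\sup_nT_n/R_n)\bigr).
\]
The right-hand side does not depend on $\kappa$, and it is at most $2\eta$ when $\beta$ is
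large. For $\kappa\geq\kappa_c+\varepsilon$, part~\ref{item: higgs} gives
$|\rho(\beta,\kappa)-M(\kappa)^4|\leq2\eta$ when $\beta$ is large, again uniformly in
$\kappa$. Since $\eta$ was arbitrary, this proves~\eqref{eq: uniform}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abf} Aizenman, M., Barsky, D. J., Fern\'andez, R., The phase transition in a
general class of Ising-type models is sharp, J.\ Stat.\ Phys.\ 47 (1987), 343--374.

\bibitem{ads} Aizenman, M., Duminil-Copin, H., Sidoravicius, V., Random currents and
continuity of Ising model's spontaneous magnetization, Commun.\ Math.\ Phys.\ 334 (2015),
719--742.

\bibitem{bac} Bachas, C., Concavity of the quarkonium potential, Phys.\ Rev.\ D 33 (1986),
2723--2725.

\bibitem{bod} Bodineau, T., Slab percolation for the Ising model, Probab.\ Theory Relat.\
Fields 132 (2005), 83--118.

\bibitem{bf} Bricmont, J., Fr\"ohlich, J., An order parameter distinguishing between
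different phases of lattice gauge theories with matter fields, Phys.\ Lett.\ B 122 (1983),
73--77.

\bibitem{cha} Chatterjee, S., Wilson loops in Ising lattice gauge theory, Commun.\ Math.\
Phys.\ 377 (2020), 307--340.

\bibitem{cdr} Crawford, N., De Roeck, W., Stability of the uniqueness regime for
ferromagnetic Glauber dynamics under non-equilibrium perturbations, arXiv:1612.02620.

\bibitem{dg} D'Alimonte, L., Gassmann, L., Uniform analyticity of local observables in
FK-percolation and analyticity of the Ising spontaneous magnetisation, arXiv:2604.18558.

\bibitem{dgr} Duminil-Copin, H., Goswami, S., Raoufi, A., Exponential decay of truncated
correlations for the Ising model in any dimension for all but the critical temperature,
Commun.\ Math.\ Phys.\ 374 (2020), 891--921.

\bibitem{drt} Duminil-Copin, H., Raoufi, A., Tassion, V., Sharp phase transition for the
random-cluster and Potts models via decision trees, Ann.\ of Math.\ 189 (2019), 75--99.

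\bibitem{efs} Eldridge, S., Forsstr\"om, M. P., Schweinhart, B., A cellular representation
of the Potts lattice Higgs model, arXiv:2602.22199.

\bibitem{f21} Forsstr\"om, M. P., Wilson lines in the Abelian lattice Higgs model,
arXiv:2111.06620.

\bibitem{f24} Forsstr\"om, M. P., The phase transition of the Marcu--Fredenhagen ratio in
the abelian lattice Higgs model, arXiv:2401.09163.

\bibitem{f25} Forsstr\"om, M. P., Ornstein--Zernike decay of Wilson line observables in the
free phase of the $\Z_2$ lattice Higgs model, arXiv:2504.10909.

\bibitem{flv} Forsstr\"om, M. P., Lenells, J., Viklund, F., Wilson loops in the abelian
lattice Higgs model, Probab.\ Math.\ Phys.\ 4 (2023), 257--329.

\bibitem{fs} Fradkin, E., Shenker, S. H., Phase diagrams of lattice gauge theories with
Higgs fields, Phys.\ Rev.\ D 19 (1979), 3682--3697.

\bibitem{fm83} Fredenhagen, K., Marcu, M., Charged states in $\Z_2$ gauge theories,
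Commun.\ Math.\ Phys.\ 92 (1983), 81--119.

\bibitem{fm86} Fredenhagen, K., Marcu, M., Confinement criterion for QCD with dynamical
quarks, Phys.\ Rev.\ Lett.\ 56 (1986), 223--224.

\bibitem{gin} Ginibre, J., General formulation of Griffiths' inequalities, Commun.\ Math.\
Phys.\ 16 (1970), 310--328.

\bibitem{gli} Gliozzi, F., The functional form of open Wilson lines in gauge theories
coupled to matter, Nucl.\ Phys.\ B Proc.\ Suppl.\ 153 (2006), 120--127.

\bibitem{gri} Grimmett, G., The Random-Cluster Model, Springer (2006).

\bibitem{hs} Harel, M., Spinka, Y., Finitary codings for the random-cluster model and other
infinite-range monotone models, Electron.\ J.\ Probab.\ 27 (2022).

\bibitem{kp} Koteck\'y, R., Preiss, D., Cluster expansion for abstract polymer models,
Commun.\ Math.\ Phys.\ 103 (1986), 491--498.

\bibitem{mo} Martinelli, F., Olivieri, E., Approach to equilibrium of Glauber dynamics in
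the one phase region I. The attractive case, Commun.\ Math.\ Phys.\ 161 (1994), 447--486.

\bibitem{ott1} Ott, S., Weak mixing and analyticity of the pressure in the Ising model,
Commun.\ Math.\ Phys.\ 377 (2020), 675--696.

\bibitem{ott2} Ott, S., Weak mixing and analyticity in random cluster and low temperature
Ising models, arXiv:2003.05879.

\bibitem{pis} Pisztora, A., Surface order large deviations for Ising, Potts and percolation
models, Probab.\ Theory Relat.\ Fields 104 (1996), 427--466.

\bibitem{weg} Wegner, F. J., Duality in generalized Ising models and phase transitions
without local order parameters, J.\ Math.\ Phys.\ 12 (1971), 2259--2272.

\end{thebibliography}

\end{document}
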